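# A short proof of the asymptotics of exponential functionals of two random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ouyang recently determined the large time asymptotics of all moments of the exponential functional of two geometric or log-gamma random walks. We give a short, self-contained proof that treats the two models at once and recovers every regime and every constant. Up to an explicit factor, the partition function is the integral of a convolution against a positive kernel that does not depend on the boundary parameters. The phase diagram follows from one estimate on the kernel and from the tail of the convolution. No analytic continuation, Dufresne identity or time reversal is needed.

## 1. Introduction and main results

### 1.1. Preface

Barraquand, Corwin and Yang [BCY] expressed the stationary measures of geometric last passage percolation and of the log-gamma polymer on a strip through two random walks, weighted by a power of an exponential functional. Wide strips are governed by the large time behaviour of the corresponding partition functions. Ouyang [Ou] determined this behaviour for all admissible parameters, obtaining discrete versions of a theorem of Hariya and Yor [HY] on Brownian motion. This note gives a simpler proof of Ouyang's asymptotics.

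### 1.2. The models

We use one notation for both models.

| | geometric | log-gamma |
|---|---|---|
| group $\mathbb G$, measure $\mathrm dx$ | $\mathbb Z$, counting | $\mathbb R$, Lebesgue |
| $x\sqcup y$ | $\max\{x,y\}$ | $\log(e^x+e^y)$ |
| $m(x)$ | $\mathbf 1_{x\ge0}$ | $\exp(-e^{-x})$ |
| $\gamma(\theta)=\int e^{-\theta x}m(x)\,\mathrm dx$, for $\Re\theta>0$ | $(1-e^{-\theta})^{-1}$ | $\Gamma(\theta)$ |

Integrals without a domain are over $\mathbb G$, so they are sums in the geometric case. We set $(-\infty)\sqcup y=y$ and
$$x\sqcap y=x+y-(x\sqcup y)=-\big((-x)\sqcup(-y)\big).$$
Both operations are commutative and associative, and they commute with translations. The function $m$ is nondecreasing, tends to $1$ at $+\infty$, and decays faster than any exponential at $-\infty$. In both models,
$$m(x)\,m(y)=m(x\sqcap y).\tag{1.1}$$

For $\theta>0$, let $\nu_\theta$ be the law with density $e^{-\theta x}m(x)/\gamma(\theta)$. It is either $\mathrm{Geo}(e^{-\theta})$ or the law of the logarithm of an inverse gamma variable of shape $\theta$. Under $\mathbb E^{\theta_1,\theta_2}$, let $L_1,L_2$ be independent random walks started at $0$, with step laws $\nu_{\theta_1},\nu_{\theta_2}$. Their exponential functional, on the logarithmic scale, is
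$$Q_M=\bigsqcup_{j=1}^M\big(L_2(j)-L_1(j-1)\big),\qquad M\ge1.$$

Fix parameters
$$\alpha>0,\qquad u,v>-\alpha,\qquad b\in\mathbb G\cup\{-\infty\},\qquad c\in\mathbb G.\tag{1.2}$$
The *partition function* is
$$K_M=\mathbb E^{\alpha+v,\alpha+u}\Big[\exp\Big((u+v)\big(L_2(M)-[\,b\sqcup(c+Q_M)\,]\big)\Big)\Big].$$

### 1.3. The results

Put $\psi=\gamma'/\gamma$, and let $\sigma^2=\psi'(\alpha)$ be the variance of $\nu_\alpha$. Set
$$v_\star=\min\{0,u,v\},\qquad \rho=\frac{\gamma(\alpha+v_\star)\gamma(\alpha-v_\star)}{\gamma(\alpha+u)\gamma(\alpha+v)}.$$
For $v<u$, define
$$N^{u,v}(b,c)=\int e^{-(u+v)B(q)}\,\nu_{u-v}(\mathrm dq),\qquad\text{where } B(q)=(b-q)\sqcup c.$$

**Theorem 1.1** (Ouyang [Ou, Theorems 2.4 and 3.4]). *Assume (1.2). In both models the following hold as $M\to\infty$.*

1. *If $u,v>0$, then*
$$K_M\sim\frac{\gamma(u)^2\gamma(v)^2e^{-vc}}{2\sqrt\pi\,\sigma^3\,\gamma(u+v)}\,N^{u,0}(b,c)\,M^{-3/2}\rho^M.$$
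2. *If $u>0$ and $v=0$, then*
$$K_M\sim\frac{\gamma(u)}{\sigma\sqrt\pi}\,N^{u,0}(b,c)\,M^{-1/2}\rho^M.$$
3. *If $u=0$ and $v>0$, then*
$$K_M\sim\frac{\gamma(v)}{\sigma\sqrt\pi}\,e^{-vc}\,M^{-1/2}\rho^M.$$
4. *If $v<\min\{0,u\}$, then*
$$K_M\sim\frac{\gamma(u-v)}{\gamma(-2v)}\,N^{u,v}(b,c)\,\rho^M.$$
5. *If $u<\min\{0,v\}$, then*
$$K_M\sim\frac{\gamma(v-u)}{\gamma(-2u)}\,e^{-(u+v)c}\,\rho^M.$$
6. *If $u=v<0$, then*
$$K_M\sim\frac{\psi(\alpha-u)-\psi(\alpha+u)}{\gamma(-2u)}\,e^{-2uc}\,M\rho^M.$$
7. *If $u+v=0$, then $K_M=1$ for every $M\ge1$.*

**Remark 1.2.** The notation of [Ou] is recovered as follows.

- In the log-gamma case, $K_M=\mathscr K_M^{\alpha,u,v}(e^b,e^c)$ and $N^{u,v}(b,c)=\mathscr N^{u,v}(e^b,e^c)$. Also $\psi=\psi_0$ and $\sigma^2=\psi_1(\alpha)$.
- In the geometric case, let $(a,r,s)=(e^{-\alpha},e^{-u},e^{-v})$. Then $K_M=\mathcal K_M^{a,r,s}(b,c)$, $N^{u,v}(b,c)=\mathcal N^{r,s}(b,c)$ and $\sigma=\sqrt a/(1-a)$. The fraction in case 6 equals
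$$(1-r^{-2})\Big(\frac{ar}{1-ar}-\frac{a}{r-a}\Big)=\frac{a(r^2-1)^2}{r^2(r-a)(1-ar)}.$$

### 1.4. Relation to previous work

The proof in [Ou] is carried out once for each model and changes method with the regime:

- Case 4 uses discrete Dufresne identities, deduced from Burke-type theorems.
- Case 5 adds a time reversal.
- Case 6 adds a recursion in $M$.
- Cases 1–3 start from Barraquand's contour integrals for the two-layer Schur and Whittaker processes [Bar]. Cases 2 and 3 require their analytic continuation in a boundary parameter, and case 3 requires a second time reversal.

That paper also proves Girsanov relations, which we neither use nor revisit.

The case $(b,c)=(-\infty,0)$ is the normalizing constant of the stationary measure. It was studied through free Askey–Wilson functionals in [BSW] for the geometric model, and through perpetuities and analytic continuation in [BW] for the log-gamma model. For general walks, Xu [Xu] treats bounded decaying functions of the exponential functional by fluctuation theory, with constants given as expectations or series.

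Section 2 consists of direct proofs of facts that are known or have known analogues. Lemma 2.1 is a fixed-time form of the conditional law in the theorems of Pitman [Pit] and Matsumoto–Yor [MY1]. For our walks it is contained in the two-row RSK and geometric RSK correspondences [OC, COSZ], see also [ABO], and the substitution in its proof is essentially one row insertion. The kernel $w_M$ plays the part of the Hartman–Watson function in Yor's formula [Yor, MY2], whose $t^{-3/2}$ decay is recorded in [BRY]. Lemma 2.2 is an instance of Chebyshev, respectively Kontorovich–Lebedev, inversion. The same transforms underlie [Bar], and Laplace's method is applied to them in [Bar, Ou].

The simplification comes from keeping $u$ and $v$ out of the spectral integral, so that no poles have to be followed. They enter only through a convolution, and one comparison (Lemma 3.2) settles cases 2–6.

### 1.5. Outline and proof ideas

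A change of measure gives $K_M=\rho_0^M\int\overline F(\ell)w_M(\ell)\,\mathrm d\ell$ with an explicit $\rho_0$. Here $w_M\ge0$ depends only on $\alpha$ and $M$, while $\overline F$ does not depend on $M$. Section 2 constructs $w_M$ and shows that it is of order $M^{-3/2}$ at fixed $\ell$.

Section 3 deduces the theorem. If $u,v>0$, dominated convergence applies. Otherwise only the tail of $\overline F$ at $+\infty$ matters. We can then replace the weight defining $K_M$ by any function of the endpoint $L_1(M)-L_2(M)$ that produces the same tail, and the expectation of such a function is elementary.

The only outside results used are textbook ones: Fourier inversion, uniqueness of Laplace transforms, basic properties of $\Gamma$, and the local limit theorem.

## 2. Two walks with equal drifts

From now on $\mathbb E=\mathbb E^{\alpha,\alpha}$. Put
$$S_M=L_1(M)-L_2(M),\qquad P_M=Q_M+S_M.$$
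The walk $S$ is symmetric, its steps have variance $2\sigma^2$, and
$$\mathbb E\,e^{zS_M}=\phi(z)^M,\qquad \phi(z)=\frac{\gamma(\alpha+z)\gamma(\alpha-z)}{\gamma(\alpha)^2},\qquad|\Re z|<\alpha.\tag{2.1}$$

### 2.1. A factorized law

**Lemma 2.1.** *For each $M\ge1$ there is a function $w_M\ge0$ on $\mathbb G$ such that $(P_M,Q_M)$ has density $w_M(p+q)\,m(p)\,m(q)$.*

*Proof.* Since $(P_1,Q_1)=(L_1(1),L_2(1))$, we can take $w_1(\ell)=e^{-\alpha\ell}/\gamma(\alpha)^2$.

Assume the claim for $M$. Write $(p,q)$ and $(p',q')$ for the values of $(P,Q)$ at times $M$ and $M+1$, and $(x,y)$ for the steps of $(L_1,L_2)$ between these times. Put
$$k=p\sqcap y,\qquad \ell=p+q,\qquad\ell'=p'+q'.$$
As $L_2(M+1)-L_1(M)=q-p+y$, we have
$$q'=q\sqcup(q-p+y)=q+y-k,\qquad p'=q'+(p-q)+(x-y)=p+x-k.$$
It follows that
$$x+y=\ell'-\ell+2k,\qquad x=p'\sqcap(x+y-k),\qquad q=q'\sqcap(\ell-k).$$
The density of $(p,q,x,y)$ is $w_M(\ell)\,w_1(x+y)\,m(p)m(y)\,m(x)\,m(q)$. By three uses of (1.1), it equals
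$$m(p')\,m(q')\cdot\Big[w_M(\ell)\,w_1(\ell'-\ell+2k)\,m(k)\,m(\ell'-\ell+k)\,m(\ell-k)\Big].$$

The map $(p,q,x,y)\mapsto(k,\ell,p',q')$ is obtained by the successive substitutions
$$q\to\ell=q+p,\quad y\to\delta=y-p,\quad p\to k=p+(0\sqcap\delta),\quad x\to p'=x-(0\sqcap\delta),\quad\delta\to q'=\delta+\ell-k.$$
Each adds to one coordinate a function of the others, so each is a measure preserving bijection of $\mathbb G^4$. The bracket depends on $(p',q')$ only through $\ell'$. Its integral over $(k,\ell)$ is the required $w_{M+1}(\ell')$. ∎

Call a measurable function $F$ on $\mathbb G^2$ *moderate* if $|F(p,q)|\le Ce^{C(|p|+|q|)}$ for some $C$. For such $F$, the integral
$$\overline F(\ell)=\int F(\ell-q,q)\,m(\ell-q)\,m(q)\,\mathrm dq$$
converges absolutely. If $F\ge0$, or if $F(P_M,Q_M)$ is integrable, Lemma 2.1 gives
$$\mathbb E\,F(P_M,Q_M)=\int\overline F(\ell)\,w_M(\ell)\,\mathrm d\ell.\tag{2.2}$$
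When $F(p,q)=e^{z(p-q)}$ with $z\in\mathbb C$, we write $h_z$ for $\overline F$. Note that $h_0$ is nondecreasing, and that $|h_{it}|\le h_0$ for real $t$.

### 2.2. Asymptotics of $w_M(\ell)$

Since $S_M=P_M-Q_M$, the kernel $w_M$ can be recovered from the law of $S_M$. Set
$$D=[-\pi,\pi],\quad\mu(t)=\frac{\sin^2t}{\pi}\qquad\text{(geometric)},$$
$$D=\mathbb R,\quad\mu(t)=\frac{t\sinh(2\pi t)}{2\pi^2}\qquad\text{(log-gamma)}.$$
In both cases $\mu\ge0$, and $\mu(t)\sim t^2/\pi$ as $t\to0$. Moreover $\phi(it)^3\mu(t)$ is integrable on $D$. In the log-gamma case this holds because $\phi(it)=O(|t|^{2\alpha-1}e^{-\pi|t|})$ as $|t|\to\infty$, by Stirling's formula.

**Lemma 2.2.** *For $M\ge3$, one may take*
$$w_M(\ell)=\int_Dh_{it}(\ell)\,\phi(it)^M\mu(t)\,\mathrm dt.\tag{2.3}$$

*Proof.* Compute the density $f_M$ of $S_M$ from Lemma 2.1 and by Fourier inversion. For almost every $x$,
$$\int w_M(x+2q)\,m(x+q)\,m(q)\,\mathrm dq=f_M(x)=\frac1{2\pi}\int_D\cos(tx)\,\phi(it)^M\,\mathrm dt.\tag{2.4}$$

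*Geometric case.* The values of $w_M$ at $\ell<0$ play no role. For $\ell\ge0$, (2.4) reads $f_M(\ell)=\sum_{q\ge0}w_M(\ell+2q)$, so
$$w_M(\ell)=f_M(\ell)-f_M(\ell+2).$$
Also $h_{it}(\ell)=\sum_{q=0}^\ell e^{it(\ell-2q)}=\sin((\ell+1)t)/\sin t$. Hence $\cos(\ell t)-\cos((\ell+2)t)=2\pi\mu(t)h_{it}(\ell)$, and (2.3) follows.

*Log-gamma case.* Regard functions of $\ell$ as functions of $\tau=2e^{-\ell/2}$, and note that
$$m(\ell/2+y)\,m(\ell/2-y)=e^{-\tau\cosh y}.$$
At $x=2\eta$, the left side of (2.4) becomes $\int_0^\infty e^{-\tau\cosh\eta}\,w_M\,\mathrm d\tau/\tau$. This Laplace transform of a nonnegative function is finite for almost every $\eta>0$, so it is finite and smooth for every $\eta>0$. Differentiating (2.4) in $\eta$ gives
$$\sinh\eta\int_0^\infty e^{-\tau\cosh\eta}\,w_M\,\mathrm d\tau=\frac1\pi\int_{\mathbb R}t\sin(2t\eta)\,\phi(it)^M\,\mathrm dt.\tag{2.5}$$

We compute the same transform of $h_{it}=\int_{\mathbb R}e^{2ity-\tau\cosh y}\,\mathrm dy$. The function
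$$y\mapsto\frac{\sinh\eta}{\cosh y+\cosh\eta}=\int_{y-\eta}^{y+\eta}\frac{e^s}{(1+e^s)^2}\,\mathrm ds$$
is the convolution of $\mathbf 1_{[-\eta,\eta]}$ with the logistic density. The characteristic function of that density at $2t$ is $\Gamma(1+2it)\Gamma(1-2it)=2\pi t/\sinh(2\pi t)$. Therefore
$$\sinh\eta\int_0^\infty e^{-\tau\cosh\eta}\,h_{it}\,\mathrm d\tau=\int_{\mathbb R}\frac{e^{2ity}\sinh\eta}{\cosh y+\cosh\eta}\,\mathrm dy=\frac{2\pi\sin(2t\eta)}{\sinh(2\pi t)},\tag{2.6}$$
with value $2\eta$ at $t=0$.

Integrate (2.6) against $\phi(it)^M\mu(t)\,\mathrm dt$. Fubini's theorem applies because $|h_{it}|\le h_0$ and $\phi(it)^M\mu(t)$ is integrable. The result is the right side of (2.5). Thus the two sides of (2.3) have the same absolutely convergent Laplace transform on $(1,\infty)$, and they agree almost everywhere. ∎

**Proposition 2.3.** *There is $C=C(\alpha)$ such that, for all $\ell\in\mathbb G$,*
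$$0\le M^{3/2}w_M(\ell)\le C\,h_0(\ell)\quad(M\ge3),\qquad\lim_{M\to\infty}M^{3/2}w_M(\ell)=\frac{h_0(\ell)}{2\sqrt\pi\,\sigma^3}.$$

*Proof.* We have $\phi(it)=|\gamma(\alpha+it)|^2/\gamma(\alpha)^2\ge0$ and $\phi(it)=1-\sigma^2t^2+O(t^4)$. Choose $\varepsilon>0$ so that $\phi(it)\le e^{-\sigma^2t^2/2}$ and $\mu(t)\le t^2$ for $|t|\le\varepsilon$. On the rest of $D$ we have $\phi(it)\le\lambda$ for some $\lambda<1$, since $S_1$ either has a Lebesgue density or charges every integer.

Let $\chi$ be bounded and continuous on $D$. The range $|t|>\varepsilon$ contributes $O(\lambda^{M})$ to $\int_D\chi(t)\phi(it)^M\mu(t)\,\mathrm dt$. On $|t|\le\varepsilon$, substitute $t=s/\sqrt M$ and use dominated convergence. This gives
$$M^{3/2}\int_D\chi(t)\,\phi(it)^M\mu(t)\,\mathrm dt\longrightarrow\frac{\chi(0)}\pi\int_{\mathbb R}s^2e^{-\sigma^2s^2}\,\mathrm ds=\frac{\chi(0)}{2\sqrt\pi\,\sigma^3}.$$
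In view of (2.3), the choice $\chi(t)=h_{it}(\ell)$ gives the limit. The choice $\chi=1$, together with $|h_{it}|\le h_0$, gives the bound. ∎

## 3. Asymptotics of the partition function

### 3.1. Change of reference measure

Up to time $M$, the law of the walks under $\mathbb E^{\alpha+v,\alpha+u}$ has density $\rho_0^Me^{-vL_1(M)-uL_2(M)}$ with respect to their law under $\mathbb E$, where
$$\rho_0=\frac{\gamma(\alpha)^2}{\gamma(\alpha+u)\gamma(\alpha+v)}.$$
Since $b\sqcup(c+Q_M)=Q_M+B(Q_M)$ and $vS_M+(u+v)Q_M=vP_M+uQ_M$, we obtain
$$K_M=\rho_0^M\,\mathbb E\,F(P_M,Q_M),\qquad F(p,q)=e^{-vp-uq}g(q),\qquad g(q)=e^{-(u+v)B(q)}.\tag{3.1}$$
For the rest of the paper, $F$ denotes this function.

We have $c\le B(q)\le\max\{b-q,c\}+\log2$, and $B(q)\to c$ as $q\to+\infty$. Hence
$$0<g(q)\le C\big(1+e^{-|u+v|q}\big),\qquad g(+\infty)=e^{-(u+v)c}.\tag{3.2}$$
In particular $F$ is moderate, and $0<N^{u,v}(b,c)<\infty$ when $v<u$.

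### 3.2. The boundary dominated region and the two axes

We first find the tail of $\overline F$. Put
$$\kappa=\begin{cases}\gamma(u-v)\,N^{u,v}(b,c),&v<u,\\ \gamma(v-u)\,e^{-(u+v)c},&u<v,\\ e^{-2uc},&u=v.\end{cases}$$

**Lemma 3.1.** *As $\ell\to+\infty$,*
$$\overline F(\ell)\sim\kappa\,e^{-\min\{u,v\}\ell}\quad\text{if }u\ne v,\qquad\overline F(\ell)\sim\kappa\,\ell\,e^{-u\ell}\quad\text{if }u=v.$$
*In particular, $h_z(\ell)\sim\gamma(2z)e^{z\ell}$ for $0<z<\alpha$.*

*Proof.* Let $G=gm$. By (3.2), $G$ is bounded, is integrable near $-\infty$, and tends to $e^{-(u+v)c}$ at $+\infty$. We have
$$\overline F(\ell)=e^{-v\ell}\int e^{-(u-v)q}G(q)\,m(\ell-q)\,\mathrm dq=e^{-u\ell}\int e^{-(v-u)p}m(p)\,G(\ell-p)\,\mathrm dp.$$
By dominated convergence, the first integral tends to $\kappa$ if $v<u$, and the second tends to $\kappa$ if $u<v$.

If $u=v$, the first integrand is $G(q)m(\ell-q)$. The ranges $q<0$ and $q>\ell$ contribute $O(1)$. On $[0,\ell]$ the integrand is bounded, and it tends to $\kappa$ as $\min\{q,\ell-q\}\to\infty$. So the integral is $\kappa\ell+o(\ell)$.

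The last assertion is the case $(u,v)=(z,-z)$, in which $g=1$. ∎

The next lemma says that this tail determines the asymptotics whenever they are of larger order than $M^{-3/2}$.

**Lemma 3.2** (Comparison). *Let $H$ be real and moderate, with $H(P_M,Q_M)$ integrable for every $M$. Assume that*
$$M^{3/2}\,\mathbb E\,H(P_M,Q_M)\to+\infty\qquad\text{and}\qquad\overline F(\ell)\sim A\,\overline H(\ell)\quad\text{as }\ell\to+\infty,$$
*for a constant $A>0$. Then $\mathbb E\,F(P_M,Q_M)\sim A\,\mathbb E\,H(P_M,Q_M)$.*

*Proof.* Fix $\varepsilon>0$. Both $\overline F$ and $\overline H$ are eventually positive, so for $R$ large enough and all $\ell$,
$$|\overline F-A\overline H|\le\varepsilon\overline H+\big(\overline F+(A+\varepsilon)|\overline H|\big)\mathbf 1_{\ell\le R}.\tag{3.3}$$
The last term is integrable in $\ell$. Indeed, for large $\theta$,
$$\int_{\ell\le R}|\overline H(\ell)|\,\mathrm d\ell\le e^{\theta R}\iint|H(p,q)|\,e^{-\theta(p+q)}m(p)m(q)\,\mathrm dp\,\mathrm dq<\infty,$$
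and likewise for $F$. By Proposition 2.3, $w_M(\ell)\le Ch_0(R)M^{-3/2}$ for $\ell\le R$. Integrating (3.3) against $w_M$ and using (2.2), we get
$$\big|\mathbb E\,F(P_M,Q_M)-A\,\mathbb E\,H(P_M,Q_M)\big|\le\varepsilon\,\mathbb E\,H(P_M,Q_M)+O(M^{-3/2}).$$
Divide by $\mathbb E\,H(P_M,Q_M)$, let $M\to\infty$, and then let $\varepsilon\to0$. ∎

**Proposition 3.3.** *Assume that $\min\{u,v\}\le0$ and $(u,v)\ne(0,0)$. Put $z=-v_\star\in[0,\alpha)$. Then*
$$\mathbb E\,F(P_M,Q_M)\sim\begin{cases}\dfrac{\kappa}{\sigma\sqrt{\pi M}},&z=0,\\[3mm] \dfrac{\kappa}{\gamma(2z)}\,\phi(z)^M,&z>0,\ u\ne v,\\[3mm] \dfrac{\kappa}{\gamma(2z)}\,\big(\psi(\alpha+z)-\psi(\alpha-z)\big)\,M\phi(z)^M,&z>0,\ u=v.\end{cases}$$

*Proof.* In each case we apply Lemmas 3.1 and 3.2 with a function $H$ of $p-q$ alone. Then $H(P_M,Q_M)$ is a function of $S_M$.

If $z=0$, then $u\neq v$. Take $H=\mathbf 1_{0\le p-q<2}$. Then $\overline H(\ell)$ is the integral of $m(\ell-q)m(q)$ over $\ell/2-1<q\le\ell/2$. This set has measure one in both models, so $\overline H(\ell)\to1$. The steps of $S$ are centred with variance $2\sigma^2$, and they have either span one in $\mathbb Z$ or an integrable characteristic function. The local limit theorem [Fel, Section XV.5] therefore gives $\sqrt Mf_M\to(4\pi\sigma^2)^{-1/2}$ uniformly on bounded sets. Hence
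$$\mathbb E\,H(P_M,Q_M)=\mathbb P(0\le S_M<2)\sim\frac1{\sigma\sqrt{\pi M}}.$$

If $z>0$ and $u\ne v$, take $H=e^{z(p-q)}$. Then $\overline H(\ell)=h_z(\ell)\sim\gamma(2z)e^{z\ell}$. By (2.1), $\mathbb E\,H(P_M,Q_M)=\phi(z)^M$, and $\phi(z)=\mathbb E\cosh(zS_1)>1$.

If $z>0$ and $u=v$, take $H=(p-q)e^{z(p-q)}$. Then
$$\overline H(\ell)=\ell\,h_z(\ell)-2e^{z\ell}\int q\,e^{-2zq}m(q)\,m(\ell-q)\,\mathrm dq\sim\gamma(2z)\,\ell\,e^{z\ell},$$
because the last integral is bounded in $\ell$. Differentiating (2.1) in $z$ gives
$$\mathbb E\,H(P_M,Q_M)=\big(\psi(\alpha+z)-\psi(\alpha-z)\big)\,M\phi(z)^M.$$
The first factor is positive, since $\psi'(\theta)$ is the variance of $\nu_\theta$.

In all three cases $M^{3/2}\,\mathbb E\,H(P_M,Q_M)\to+\infty$, so Lemma 3.2 applies. ∎

### 3.3. The maximal current phase

**Proposition 3.4.** *If $u,v>0$, then*
$$\lim_{M\to\infty}M^{3/2}\,\mathbb E\,F(P_M,Q_M)=\frac{\gamma(u)^2\gamma(v)^2e^{-vc}}{2\sqrt\pi\,\sigma^3\,\gamma(u+v)}\,N^{u,0}(b,c).$$

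*Proof.* Let $I=\int\overline F(\ell)h_0(\ell)\,\mathrm d\ell$. By (2.2), Proposition 2.3 and dominated convergence, the limit is $I/(2\sqrt\pi\sigma^3)$, provided that $I$ is finite. We compute $I$. All integrands below are nonnegative, so the order of integration is free.

Since $h_0(p+q)=\int m(p-y)m(q+y)\,\mathrm dy$,
$$I=\iiint e^{-vp-uq}g(q)\;m(p)m(p-y)\;m(q)m(q+y)\,\mathrm dp\,\mathrm dq\,\mathrm dy.$$
Put $\beta(y)=0\sqcup(-y)$. By (1.1),
$$m(p)m(p-y)=m\big(p-y-\beta(y)\big),\qquad m(q)m(q+y)=m\big(q-\beta(y)\big).$$
The integral over $p$ therefore equals $\gamma(v)e^{-vy-v\beta(y)}$. Next replace $q$ by $q+\beta(y)$, and use
$$\beta(y)+B\big(q+\beta(y)\big)=(b-q)\sqcup\big(c+\beta(y)\big)=B(q)\sqcup(c-y).$$
This gives
$$I=\gamma(v)\int e^{-uq}m(q)\int e^{-vy-(u+v)[B(q)\sqcup(c-y)]}\,\mathrm dy\,\mathrm dq.$$
Replacing $y$ by $y+c-B(q)$ turns the inner integral into $e^{-vc-uB(q)}J$, where
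$$J=\int e^{-vy-(u+v)\beta(y)}\,\mathrm dy=\frac{\gamma(u)\gamma(v)}{\gamma(u+v)}.$$
On $\mathbb R$ this is Euler's beta integral, and on $\mathbb Z$ it is the sum $\sum_{y\ge0}e^{-vy}+\sum_{y<0}e^{uy}$. The remaining integral over $q$ is $\gamma(u)N^{u,0}(b,c)$. Thus
$$I=\frac{\gamma(u)^2\gamma(v)^2}{\gamma(u+v)}\,e^{-vc}\,N^{u,0}(b,c)<\infty.\qquad∎$$

### 3.4. Proof of the theorem

*Proof of Theorem 1.1.* The function $\phi$ is even, $\phi(0)=1$, and $\rho=\rho_0\,\phi(v_\star)$. By (3.1), Proposition 3.4 is case 1. Inserting the value of $\kappa$ in Proposition 3.3 gives cases 2 and 3 from its first line, cases 4 and 5 from its second line, and case 6 from its third line. Case 7 is immediate from the definition of $K_M$. ∎
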